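\documentclass[11pt,twoside]{article}
\usepackage{amsfonts,amsmath,amssymb}

\newtheorem{definition}{Definition}[section]
\newenvironment{defi}{\begin{definition} \rm}{\end{definition}}
\newtheorem{prop}[definition]{Proposition}
\newtheorem{lemm}[definition]{Lemma}
\newtheorem{coro}[definition]{Corollary}
\newtheorem{theo}[definition]{Theorem}
\newtheorem{remark}[definition]{Remark}
\newenvironment{rema}{\begin{remark} \rm}{\end{remark}}
\newtheorem{example}[definition]{Example}
\newenvironment{exam}{\begin{example} \rm}{\end{example}}
\newenvironment{proo}{{\flushleft \it Proof.}}{\hfill $\square$ \vspace{2mm}}

\newcommand{\p}{\mathbb{P}}
\newcommand{\pu}{{\mathbb{P}^1}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\rk}{{\rm rk}\,}
\renewcommand{\a}{{\alpha}}

\begin{document}

\title{Genus of curves through many general points}
\author{Claude}
\date{Autonomous unpublished manuscript}

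\maketitle

\begin{abstract}
We study the growth rate, as $p$ goes to infinity, of the least genus of a curve through $p$ general points of a variety of dimension $n$. Chen, Lazarsfeld and Moretti showed that this rate is at least $n-1$ in non negative Kodaira dimension and asked which values it can take. For $n\geq3$, we prove that it is bounded away from $n-1$ on varieties of general type and that it is at least $(n-1)^2$ if the canonical class is positive enough. It never exceeds $(n-1)n!/2$. We also compute it for double covers of the projective space of low branch degree, which gives exact values ranging from $n-1$ to $(n-1)^2$. The main tool is a Clifford type inequality for semistable bundles on a curve with a doubly transitive pencil.
\end{abstract}

\begin{center}{\bf Introduction}\end{center}

All varieties are defined over the complex numbers. By a theorem of J. Koll\'ar, Y. Miyaoka and S. Mori \cite{kmm}, if two general points of a smooth projective variety $X$ lie on a rational curve, then so does any finite set of points. On other varieties, one may ask how complicated a curve through many general points has to be. For the degree of the curve, this question was studied by D. Perrin \cite{dperrin} and B. Lehmann \cite{lehmann}. The genus leads to the following birational invariants, considered by N. Chen, R. Lazarsfeld and F. Moretti in \cite{clm}.

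\begin{defi}
The \emph{$p$-connecting genus} $g_p(X)$ is the least integer $g$ such that $p$ general points of $X$ lie on an irreducible curve of geometric genus $g$. The \emph{connecting ratio} of $X$ is
$$\gamma(X)=\liminf_{p\to\infty}\frac{g_p(X)}{p}.$$
\end{defi}

D. Arapura and S. Archava \cite{aa} proved that $g_p(X)\geq p$ if $\dim X\geq2$ and the Kodaira dimension $\kappa(X)$ is non negative. The best lower bound known to us is the following \cite[Theorem 1.2]{clm}.

\begin{theo}[Chen-Lazarsfeld-Moretti]
\label{theo-clm}
Let $X$ be a smooth projective variety of dimension $n\geq2$ with $\kappa(X)\geq0$. If $C$ is the general member of a family of curves of genus $g$ connecting $p$ general points of $X$, then
$$2g-2\geq2(n-1)(p-1)+K_X\cdot C.$$
In particular $\gamma(X)\geq n-1$.
\end{theo}

They show that $\gamma(X)$ is always finite, and that $\gamma(X)=n-1$ for surfaces with $\kappa(X)\geq0$ and for Calabi-Yau double covers of $\p^n$. They expect that this equality does not hold in general, and they ask what the possibilities for $\gamma(X)$ are \cite[Problem 1.8]{clm}. Note that the term $K_X\cdot C$ alone does not improve the bound on $\gamma(X)$, however positive $K_X$ may be. Indeed, there are curves through $p$ general points whose degree is only of order $p^{(n-1)/n}$.

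\vskip 0.5 cm

In this paper we confirm their expectation for all varieties of general type of dimension at least 3, and we compute connecting ratios larger than $n-1$.

Theorem \ref{theo-clm} comes from Clifford's theorem applied to the determinant of the normal bundle. In the first section we show that Clifford's theorem is far from sharp on a curve whose degree is small compared to its genus. By Bertini's irreducibility theorem, a general pencil of hyperplanes defines a covering of $\pu$ with doubly transitive monodromy. For such coverings we prove the following inequality.

\begin{theo}
\label{theo-main1}
Let $C$ be a smooth projective curve of genus $g$ with a doubly transitive covering $C\to\pu$ of degree $d\geq2$. For any semistable bundle $F$ of slope $\mu$ on $C$ we have
$$\frac{h^0(C,F)}{\rk F}\leq\sum_{j=0}^{d-1}\max\left(0,\ \frac{\mu}{d}+1-j\,\frac{2g-2+2d}{d(d-1)}\right).$$
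\end{theo}

For $1\ll d\ll g$ and $0\leq\mu\leq2g$, the right hand side is $\mu^2/4g+o(g)$, to be compared with Clifford's bound $\mu/2+1$.

In the second section we apply this to normal bundles. Curves of large degree are controlled by Theorem \ref{theo-clm} and curves of small degree by Theorem \ref{theo-main1}. This gives our main lower bound.

\begin{theo}
\label{theo-main2}
Let $X$ be a smooth projective variety of dimension $n\geq3$ and let $H$ be the hyperplane class of a morphism $X\to\p^N$ which is birational onto its image. If $K_X-\tau H$ is pseudo-effective for a real number $\tau$ with $0<\tau\leq n-1$, then
$$\gamma(X)\geq n-1+(n-1)(n-2)\,\frac{2\tau}{2\tau+(n-1-\tau)^2}.$$

In particular, if $K_X-(n-1)H$ is pseudo-effective, then $\gamma(X)\geq(n-1)^2$.
\end{theo}

The last statement applies for example to all smooth hypersurfaces of degree at least $2n+1$ in $\p^{n+1}$. Using pluricanonical maps we also obtain a uniform gap.

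\begin{coro}
\label{coro-gap}
For every $n\geq3$ there exists $\varepsilon_n>0$ such that $\gamma(X)\geq n-1+\varepsilon_n$ for all smooth projective varieties $X$ of general type and dimension $n$.
\end{coro}

The third section deals with double covers of $\p^n$. Chen, Lazarsfeld and Moretti connect general points of such a cover by inverse images of rational curves \cite[Example 1.6]{clm}. We prove that these curves are asymptotically the best ones as long as the ratio they give is at most $(n-1)^2$.

\begin{theo}
\label{theo-main3}
Let $n\geq3$ and let $X$ be the double cover of $\p^n$ branched along a smooth hypersurface of degree $2b$.

(\i) If $n+1\leq b\leq n^2-1$, then
$$\lim_{p\to\infty}\frac{g_p(X)}{p}=\frac{(n-1)\,b}{n+1}.$$

(\i\i) If $b\geq n^2-1$, then $\gamma(X)\geq(n-1)^2$.
\end{theo}

In the last section we observe that complete intersections give $\gamma(X)\leq(n-1)n!/2$ for every $X$. Thus the connecting ratio of a threefold with $\kappa(X)\geq0$ lies between $2$ and $6$, and each of the values $2$, $5/2$, $3$, $7/2$ and $4$ occurs. We do not determine the whole set of values. In particular we do not know whether the upper bound is optimal for $n\geq3$.

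\tableofcontents

\section*{Notation and conventions}

We denote by $X$ a smooth connected projective variety of dimension $n\geq2$ and we set $r=n-1$. The function $p\mapsto g_p(X)$ is non decreasing and only depends on the birational class of $X$.

The slope of a vector bundle $F$ on a smooth projective curve is $\mu(F)=\deg F/\rk F$. We shall use that semistability is preserved by finite pull-back \cite[Lemma 6.4.12]{lazarsfeld}. We shall also use that any non zero bundle $F$ has a non zero semistable quotient of slope at most $\mu(F)$, namely the last quotient of its Harder-Narasimhan filtration.

\paragraph{Connecting families.} Our terminology is that of \cite[Section 1]{clm}. A \emph{family of curves} on $X$ is given by a smooth projective morphism $\cC\to S$ with connected fibres of dimension one over a smooth irreducible variety $S$, and by a morphism $f:\cC\to X$ whose restriction to a general fibre is birational onto its image. We write $C$ for a general fibre and $g$ for its genus. For a divisor $D$ on $X$, we write $D\cdot C$ for the degree of $f^*D$ on $C$.

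\begin{defi}
The family is \emph{$p$-connecting} if the induced map from the $p$-fold fibre product $\cC^p_S$ to $X^p$ is dominant.
\end{defi}

The integer $g_p(X)$ is the least genus of a $p$-connecting family. Such a family covers $X$, so that $D\cdot C\geq0$ for any pseudo-effective class $D$. A \emph{connecting sequence} is the choice of a $p$-connecting family for each $p$ in an infinite set of integers. The genus and the degree of $C$ are then functions of $p$, and limits are taken along this set.

\section{Clifford type inequalities}

In this section we prove Theorem \ref{theo-main1}. Here $C$ is any smooth connected projective curve of genus $g$.

\subsection{Doubly transitive pencils}

\begin{defi}
A covering $\pi:C\to\pu$ of degree $d\geq2$ is \emph{doubly transitive} if its monodromy group is transitive on the ordered pairs of distinct points of a general fibre.
\end{defi}

The next lemma is classical. It is the first step in the proof of the uniform position theorem \cite[Chapter III]{acgh}.

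\begin{lemm}
\label{lemm-bertini}
Let $\varphi:C\to\p^N$ be birational onto a curve of degree $d\geq2$. Then a general pencil of hyperplanes defines a doubly transitive covering $\pi:C\to\pu$ of degree $d$.
\end{lemm}

\begin{proo}
Let $I$ be the variety of triples $(x,y,h)$ where $x$ and $y$ are points of $C$ with $\varphi(x)\neq\varphi(y)$ and $h$ is a hyperplane containing $\varphi(x)$ and $\varphi(y)$. It is a $\p^{N-2}$-bundle over an open subset of $C\times C$, hence is irreducible, and it dominates the dual projective space. By Bertini's theorem \cite[Theorem 3.3.1]{lazarsfeld}, the inverse image in $I$ of a general pencil is irreducible. The base locus of this pencil does not meet $\varphi(C)$, so the pencil defines a covering $\pi$ of degree $d$. Over a dense open subset of the pencil, the above inverse image is the variety of ordered pairs of distinct points in the fibres of $\pi$. Its irreducibility is the claim.
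\end{proo}

\subsection{Sections of semistable bundles}

We restate Theorem \ref{theo-main1} with a shorter notation.

\begin{theo}
\label{theo-clifford}
Let $\pi:C\to\pu$ be doubly transitive of degree $d$ and set $\delta=\frac{2g-2+2d}{d(d-1)}$. If $F$ is semistable of slope $\mu$, then
$$h^0(C,F)\leq\rk F\cdot\sum_{j=0}^{d-1}\max\left(0,\ \frac{\mu}{d}+1-j\delta\right).$$
\end{theo}

\begin{proo}
Let $\nu:B\to\pu$ be the Galois closure of $\pi$ and write $\deg\nu=ed$. There are $d$ distinct morphisms $q_1,\dots,q_d:B\to C$ with $\pi\circ q_j=\nu$. They have degree $e$ and the Galois group permutes them doubly transitively. Let $\Gamma_j\subset B\times C$ be the graph of $q_j$ and let $\Gamma=B\times_\pu C$. Then $\Gamma$ is a divisor in $B\times C$, finite of degree $d$ over $B$, which contains the $d$ graphs. Therefore $\Gamma=\Gamma_1+\cdots+\Gamma_d$.

\begin{lemm}
For $i\neq j$ we have $\Gamma_i\cdot\Gamma_j=ed\delta$.
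\end{lemm}

\begin{proo}
The divisor $\Gamma$ is the pull-back of the diagonal of $\pu\times\pu$, thus $\Gamma\cdot\Gamma_j=2ed$. The normal bundle of $\Gamma_j$ is $q_j^*T_C$, thus $\Gamma_j^2=e(2-2g)$. We get
$$\sum_{i\neq j}\Gamma_i\cdot\Gamma_j=e(2g-2+2d).$$
By double transitivity, the $d-1$ terms of this sum are equal.
\end{proo}

By flat base change, the bundle $\nu^*\pi_*F$ is the direct image on $B$ of the pull-back of $F$ to $\Gamma$. The ideal sheaves of the divisors $\Gamma_1+\cdots+\Gamma_j$ define a filtration of $\cO_\Gamma$ with quotients $\cO_{\Gamma_j}(-\Gamma_1-\cdots-\Gamma_{j-1})$ for $j\in[1,d]$. Since $\Gamma\to B$ is finite, we obtain a filtration of $\nu^*\pi_*F$ with quotients
$$E_j=q_j^*F\otimes L_j,$$
where, by the lemma, $L_j$ is a line bundle of degree $-(j-1)ed\delta$. The bundle $E_j$ is semistable, has the same rank as $F$, and has slope
$$\mu(E_j)=ed\left(\frac{\mu}{d}-(j-1)\delta\right).$$

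Now write $\pi_*F$ as a direct sum of line bundles on $\pu$ and let $U$ be the sum of those of non negative degree. We have $h^0(C,F)=\deg U+\rk U$. The above filtration induces a filtration of $\nu^*U$ whose quotients are subsheaves $U_j\subset E_j$. By semistability we have $\deg U_j\leq\rk U_j\cdot\mu(E_j)$. Summing over $j$ and dividing by $ed$, we get
$$h^0(C,F)=\deg U+\rk U\leq\sum_{j=1}^d\rk U_j\cdot\left(\frac{\mu}{d}+1-(j-1)\delta\right).$$
As $0\leq\rk U_j\leq\rk F$, the result follows.
\end{proo}

\begin{rema}
(\i) The inequality is sharp. For a smooth plane curve of degree $d$ we have $\delta=1$, and for $F=\cO_C(k)$ with $0\leq k<d$ both sides are equal to $(k+1)(k+2)/2$.

(\i\i) Clifford's bound for semistable bundles on an arbitrary curve can be found in \cite{bgn}. For plane curves and for curves on K3 surfaces, bounds which are quadratic in the slope were obtained by S. Feyzbakhsh and C. Li \cite{fl}, using stability conditions on the surface. The idea of estimating a direct image through its behaviour on the fibres goes back to G. Xiao \cite{xiao}, and pulling back to the Galois closure is a standard way to study direct images under coverings.
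\end{rema}

We shall use the theorem in the following form, where no stability is assumed.

\begin{coro}
\label{coro-interpolation}
Assume that $C$ has a doubly transitive covering $C\to\pu$ of degree $d$. Let $F$ be a non zero vector bundle with $\mu(F)\leq x$ and assume that the evaluation map $H^0(C,F)\to\bigoplus_{i=1}^pF_{y_i}$ is surjective for some distinct points $y_1,\dots,y_p$. Then there exists $\a\in[0,1]$ such that
$$p\leq\a x+\a(1-\a)d-\a^2g+\frac{g}{4(d-1)}+2.$$
\end{coro}

\begin{proo}
Let $Q$ be a non zero semistable quotient of $F$ of slope at most $x$. The evaluation map of $Q$ at the points $y_i$ is again surjective, thus $h^0(C,Q)\geq p\cdot\rk Q$. The numbers $x/d+1-j\delta$ for $j\in[0,d-1]$ decrease with $j$. Let $m$ be the number of positive ones and set $\a=m/d$. Theorem \ref{theo-clifford} applied to $Q$ gives
$$p\leq\sum_{j=0}^{m-1}\left(\frac{x}{d}+1-j\delta\right)=\a(x+d)-(g-1+d)\frac{m(m-1)}{d(d-1)}.$$
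Using the identity $\frac{m(m-1)}{d(d-1)}=\a^2-\frac{\a(1-\a)}{d-1}$, the right hand side becomes
$$\a x+\a(1-\a)d-\a^2g+\a^2+\a(1-\a)\left(\frac{g}{d-1}+1\right).$$
We conclude with the inequalities $\a^2\leq1$ and $\a(1-\a)\leq1/4$.
\end{proo}

\section{Lower bounds for the connecting ratio}

In this section we prove Theorem \ref{theo-main2} and Corollary \ref{coro-gap}.

\subsection{The characteristic bundle}

Consider a $p$-connecting family on $X$ and let $C$ be the fibre over a general point $s\in S$. Let $N$ be the quotient of $f^*T_X|_C$ by the saturation of $T_C$. This is a vector bundle of rank $r$. The normal bundle of $C$ in $\cC$ is $T_sS\otimes\cO_C$, so the differential of $f$ induces a map $\chi:T_sS\otimes\cO_C\to N$.

\begin{defi}
The \emph{characteristic bundle} of the family is the image $F$ of $\chi$.
\end{defi}

The first two parts of the next lemma are essentially contained in \cite[Lemma 1.1 and proof of Theorem 1.2]{clm}.

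\begin{lemm}
\label{lemm-char}
(\i) The bundle $F$ has rank $r$ and its evaluation map at $p$ general points of $C$ is surjective.

(\i\i) We have $r(p-1)\leq\deg F\leq2g-2-K_X\cdot C$.

(\i\i\i) Let $H$ be the hyperplane class of a morphism $X\to\p^N$ which is generically finite onto its image and set $d=H\cdot C$. If $p\geq2$, then $p\leq d(d+3)/2$.
\end{lemm}

\begin{proo}
\textit{(\i)} By generic smoothness, the differential of $\cC^p_S\to X^p$ is surjective at a general point $(s,y_1,\dots,y_p)$. Its composition with the projection onto $\bigoplus_iN_{y_i}$ vanishes on the vectors tangent to $C^p$, and the induced map $T_sS\to\bigoplus_iN_{y_i}$ is the evaluation of $\chi$. This map is therefore surjective. In particular $F$ and $N$ agree near the points $y_i$, and the claim follows.

\textit{(\i\i)} We have $\deg F\leq\deg N\leq\deg f^*T_X|_C-\deg T_C$, which is the upper bound. By \textit{(\i)}, there are $r$ sections of $F$ which vanish at $y_1,\dots,y_{p-1}$ and form a basis at $y_p$. Their determinant is a non zero section of $\det F$ with at least $r(p-1)$ zeros.

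\textit{(\i\i\i)} A general linear projection gives a dominant rational map $X\dashrightarrow\p^2$. Taking images of the curves in the family, we see that $p$ general points of $\p^2$ lie on a curve of degree at most $d$.
\end{proo}

By \textit{(\i\i\i)}, the degree $d$ goes to infinity along any connecting sequence. Therefore, if $g/p$ is bounded, the last two terms in Corollary \ref{coro-interpolation} are $o(p)$.

\subsection{Varieties of general type}

For $0<\tau\leq r$, we set
$$c(\tau)=r+r(r-1)\,\frac{2\tau}{2\tau+(r-\tau)^2}.$$
Note that $c(r)=r^2$. In view of the next section, we only ask for birationality on the curves and not on $X$.

\begin{prop}
\label{prop-lower}
Let $\varphi:X\to\p^N$ be generically finite onto its image, with hyperplane class $H$. Assume that $K_X-\tau H$ is pseudo-effective with $0<\tau\leq r$. For any connecting sequence such that the maps $\varphi\circ f:C\to\p^N$ are birational onto their images, we have $\liminf g/p\geq c(\tau)$.
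\end{prop}

\begin{proo}
Passing to a subsequence, we may assume that $g/p$ has a finite limit $\gamma$. Set $d=H\cdot C$. We have $K_X\cdot C\geq\tau d$. Since $H$ is big, the variety $X$ is of general type and Theorem \ref{theo-clm} gives
\begin{equation}
\label{equa-degree}
d\leq\frac{2}{\tau}\,(g-rp+r).
\end{equation}
By Lemmas \ref{lemm-bertini} and \ref{lemm-char}, for $p$ large we may apply Corollary \ref{coro-interpolation} to the characteristic bundle with $x=(2g-\tau d)/r$. For some $\a\in[0,1]$ depending on $p$, we get
$$p\leq\a\left(\frac{2}{r}-\a\right)g+\a\left(\frac{r-\tau}{r}-\a\right)d+o(p)\leq\frac{g}{r^2}+\frac{(r-\tau)^2}{4r^2}\,d+o(p).$$
We substitute (\ref{equa-degree}), multiply by $r^2/p$ and take the limit. This gives
$$r^2\leq\gamma+\frac{(r-\tau)^2}{2\tau}\,(\gamma-r),$$
which is equivalent to $\gamma\geq c(\tau)$.
\end{proo}

If $\varphi$ is birational onto its image, then the general member of any connecting family meets the open subset on which $\varphi$ is an embedding. The proposition thus applies to all connecting sequences, and Theorem \ref{theo-main2} follows.

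To deduce Corollary \ref{coro-gap}, recall the following theorem of C. Hacon and J. McKernan \cite{hm}, S. Takayama \cite{takayama} and H. Tsuji \cite{tsuji}. There is an integer $m_n\geq1$ such that $|m_nK_X|$ defines a birational map for every smooth projective variety $X$ of general type and dimension $n$.

\begin{coro}
If $X$ is of general type and $n\geq3$, then $\gamma(X)\geq c(1/m_n)>n-1$.
\end{coro}

\begin{proo}
Since $\gamma(X)$ is a birational invariant, we may blow up $X$ and assume that the moving part $|H|$ of $|m_nK_X|$ has no base point. Then $m_nK_X-H$ is effective and we apply Theorem \ref{theo-main2} with $\tau=1/m_n$. The second inequality holds because $r\geq2$.
\end{proo}

\begin{rema}
If there is a dominant rational map $X\dashrightarrow Y$, then taking images of curves gives $\gamma(X)\geq\gamma(Y)$. So Theorem \ref{theo-main2} also gives information on varieties which are not of general type. For instance, let $X$ be the product of an elliptic curve and a smooth hypersurface of degree at least $2n-1$ in $\p^n$, with $n\geq4$. Then $\gamma(X)\geq(n-2)^2>n-1$.
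\end{rema}

\section{Double covers of the projective space}

In this section we prove Theorem \ref{theo-main3}. We assume $n\geq3$. We denote by $\varphi:X\to\p^n$ the double cover branched along a smooth hypersurface of degree $2b$ with $b\geq n+1$, by $\sigma$ the covering involution, and by $H$ the pull-back of the hyperplane class. We have $K_X=(b-n-1)H$.

\subsection{Inverse images of rational curves}

The upper bound is given by the construction of \cite[Example 1.6]{clm}, which we recall.

\begin{lemm}
\label{lemm-rational}
We have $\limsup g_p(X)/p\leq(n-1)b/(n+1)$.
\end{lemm}

\begin{proo}
For $d\geq n$, the family of smooth rational curves of degree $d$ in $\p^n$ is $p$-connecting as soon as $(n-1)p\leq(n+1)d+n-3$, see \cite{aly}. A general such curve meets the branch divisor transversally. Its inverse image in $X$ is then smooth and connected, of genus $bd-1$. These inverse images connect $p$ general points of $X$. We conclude by taking, for each $p$, the least possible value of $d$.
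\end{proo}

\subsection{The lower bound}

Theorem \ref{theo-main3} follows from Lemma \ref{lemm-rational} and from the next proposition. For part \textit{(\i)} we take $k=b-n-1$, and for part \textit{(\i\i)} we take $k=(r-1)(r+2)=n^2-n-2$.

\begin{prop}
Let $k$ be an integer with $0\leq k\leq\min(b-n-1,(r-1)(r+2))$ and set
$$\gamma_0=r+\frac{rk}{r+2}.$$
Then $\gamma(X)\geq\gamma_0$.
\end{prop}

\begin{proo}
For $k=0$ this is Theorem \ref{theo-clm}, so we assume $k>0$. Note that $K_X-kH$ is nef and that $\gamma_0\leq r^2$. Assume by contradiction that there is a connecting sequence for which $g/p$ has a limit $\gamma<\gamma_0$. Passing to a subsequence, we may assume that the degree of $\varphi\circ f:C\to\p^n$ onto its image does not depend on $p$. This degree is 1 or 2.

Assume first that it is 1. By Proposition \ref{prop-lower} we have $\gamma\geq c(\min(k,r))$. If $k\geq r$, this gives $\gamma\geq r^2\geq\gamma_0$. If $k<r$, then by convexity and because $r\geq2$ we have
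$$2k+(r-k)^2\leq\max(r^2,2r)\leq2(r-1)(r+2),$$
so that $\gamma\geq c(k)\geq\gamma_0$. In both cases we get a contradiction.

We are left with the case of degree 2, in which the curve $f(C)$ is stable under $\sigma$. The morphism $\cC\to S\times X$ is birational onto its image, so $\sigma$ induces an involution of the generic fibre of $\cC\to S$. After shrinking $S$, we may assume that this involution is defined on $\cC$ and that the quotient $h:\cC\to\cC'$ is smooth over $S$. We have $\varphi\circ f=f'\circ h$ for a morphism $f':\cC'\to\p^n$, which makes $\cC'$ a $p$-connecting family on $\p^n$. Let $C'$ be its general member, let $g'$ and $d'$ be the genus and the degree of $C'$, and let $F'$ be the characteristic bundle. We have $g'\leq g$ and $H\cdot C=2d'$.

\begin{lemm}
\label{lemm-quotient}
We have $\deg F'\leq2g'+(r+2)d'$ and $r(p-1)\leq\deg F'\leq g-kd'$.
\end{lemm}

\begin{proo}
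All inequalities but the last one follow from Lemma \ref{lemm-char} applied on $\p^n$. Denote by $N'$ and $\chi'$ the analogues of $N$ and $\chi$ for $\cC'$. The curve $f(C)$ is not contained in the ramification divisor of $\varphi$, so the differential of $\varphi$ induces an injective map of sheaves $\iota:N\to h^*N'$. Differentiating the equality $\varphi\circ f=f'\circ h$ gives $\iota\circ\chi=h^*\chi'$. As $C\to C'$ is flat, the image of $h^*\chi'$ is $h^*F'$. Therefore $\iota$ maps $F$ isomorphically onto $h^*F'$. By Lemma \ref{lemm-char} applied on $X$, we get $2\deg F'=\deg F\leq2g-2kd'$.
\end{proo}

By this lemma, the ratios $\mu(F')/p$, $d'/p$ and $g'/p$ are bounded. By Lemmas \ref{lemm-bertini} and \ref{lemm-char}, the degree $d'$ goes to infinity and we may apply Corollary \ref{coro-interpolation} to the bundle $F'$ on $C'$. Passing to a subsequence, we may assume that the three ratios have limits $x$, $u$ and $v$ respectively, and that the number given by the corollary has a limit $\a\in[0,1]$. We obtain the inequalities
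\begin{align}
1&\leq\a x+\a(1-\a)u-\a^2v,\label{equa-a}\\
rx&\leq2v+(r+2)u,\label{equa-b}\\
r&\leq rx\leq\gamma-ku.\label{equa-c}
\end{align}
Let us prove that they are incompatible. Since $\gamma<\gamma_0$, the inequalities (\ref{equa-c}) imply
\begin{equation}
\label{equa-u}
0\leq u<\frac{r}{r+2}.
\end{equation}

If $\a\geq2/r$, we use (\ref{equa-b}) to eliminate $x$ from (\ref{equa-a}) and get
$$1\leq\a\left(\frac{2}{r}-\a\right)v+\a\left(\frac{2r+2}{r}-\a\right)u.$$
The coefficient of $v$ is non positive. The coefficient of $u$ is an increasing function of $\a\in[0,1]$, hence is at most $(r+2)/r$. This contradicts (\ref{equa-u}).

If $\a<2/r$, we set $a=\a r/2\in[0,1)$ and we use (\ref{equa-b}) to eliminate $v$ from (\ref{equa-a}). We get
$$1\leq\frac{2a}{r}\big((1-a)x+(1+a)u\big).$$
By (\ref{equa-c}) this implies $1\leq\Phi(u)$, where $\Phi$ is the affine function
$$\Phi(t)=\frac{2a}{r}\left((1-a)\,\frac{\gamma_0-kt}{r}+(1+a)t\right).$$
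Because $\gamma_0\leq r^2$, we have $\Phi(0)\leq2a(1-a)\leq1/2$. Because $r\geq2$, we have
$$\Phi\left(\frac{r}{r+2}\right)=\frac{2a(1-a)}{r}+\frac{2a(1+a)}{r+2}\leq a(1-a)+\frac{a(1+a)}{2}=1-\frac{(1-a)(2-a)}{2}<1.$$
By (\ref{equa-u}) we obtain $\Phi(u)<1$. This contradiction completes the proof.
\end{proo}

\section{A universal upper bound}

It is remarked in \cite{clm} that complete intersections give a linear upper bound for $g_p(X)$, and the constant is computed there for surfaces \cite[Example 1.5]{clm}. The same computation shows that, in any dimension, this constant does not depend on $X$.

\begin{prop}
\label{prop-upper}
For any $X$ of dimension $n\geq2$, we have $\limsup g_p(X)/p\leq(n-1)n!/2$.
\end{prop}

\begin{proo}
Let $A$ be very ample and, for $t$ large, set $V=H^0(X,tA)$ and $p_t=\dim V-r$. Let $s_1,\dots,s_r$ be general elements of $V$ and let $X_j$ be the zero locus of $s_1,\dots,s_j$. By Bertini's theorem, $X_j$ is smooth and connected. A section of $tA$ on $X_{j-1}$ which vanishes on $X_j$ is a constant multiple of $s_j$. By induction, the elements of $V$ which vanish on the curve $X_r$ form the subspace $\langle s_1,\dots,s_r\rangle$. We can thus find $p_t$ points of $X_r$ at which the evaluation map of $V$ is surjective, with this subspace as its kernel.

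On the open subset of $X^{p_t}$ where the evaluation map is surjective, its kernel defines a morphism to the grassmannian of $r$-dimensional subspaces of $V$. The subspaces which cut out a smooth connected curve form an open subset, which by the above meets the image of this morphism. Therefore $p_t$ general points of $X$ lie on a smooth connected complete intersection curve. Its genus $g$ and the number $p_t$ satisfy
$$2g-2=(K_X+rtA)\cdot(tA)^r=rA^nt^n+O(t^{n-1})\quad\textrm{and}\quad p_t=\frac{A^n}{n!}\,t^n+O(t^{n-1}).$$
The result follows because $g_p(X)$ is non decreasing in $p$ and $p_{t+1}/p_t$ tends to 1.
\end{proo}

We end by collecting our results for some threefolds.

\begin{exam}
Let $X_D$ be a smooth hypersurface of degree $D$ in $\p^4$ and let $Y_{2b}$ be the double cover of $\p^3$ branched along a smooth surface of degree $2b$. Theorems \ref{theo-main2} and \ref{theo-main3} and Proposition \ref{prop-upper} give the following array, in which the value for $Y_8$ is due to \cite{clm}.
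$$
\begin{array}{c|cccccccc}
X & Y_8 & Y_{10} & Y_{12} & Y_{14} & Y_{16} & Y_{2b},\ b\geq9 & X_6 & X_D,\ D\geq7\\
\hline
\gamma(X) & 2 & 5/2 & 3 & 7/2 & 4 & \in[4,6] & \in[10/3,6] & \in[4,6]\\
\end{array}$$
For $b>12$, the inverse images of rational curves in $Y_{2b}$ give the ratio $b/2>6$. They are then no longer optimal, so some upper bound on $b$ is needed in Theorem \ref{theo-main3} \textit{(\i)}.
\end{exam}

\begin{thebibliography}{99}

\bibitem{aa} D. Arapura, S. Archava, \emph{Kodaira dimension of symmetric powers}. Proc. Amer. Math. Soc. {\bf 131} (2003), 1369--1372.

\bibitem{acgh} E. Arbarello, M. Cornalba, P. Griffiths, J. Harris, \emph{Geometry of algebraic curves, Vol. I}. Springer, 1985.

\bibitem{aly} A. Atanasov, E. Larson, D. Yang, \emph{Interpolation for normal bundles of general curves}. Mem. Amer. Math. Soc. {\bf 257} (2019), no. 1234.

\bibitem{bgn} L. Brambila-Paz, I. Grzegorczyk, P. Newstead, \emph{Geography of Brill-Noether loci for small slopes}. J. Algebraic Geom. {\bf 6} (1997), 645--669.

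\bibitem{clm} N. Chen, R. Lazarsfeld, F. Moretti, \emph{Connecting families of curves}. Preprint arXiv:2609.20716 (2026).

\bibitem{fl} S. Feyzbakhsh, C. Li, \emph{Higher rank Clifford indices of curves on a K3 surface}. Selecta Math. (N.S.) {\bf 27} (2021).

\bibitem{hm} C. Hacon, J. McKernan, \emph{Boundedness of pluricanonical maps of varieties of general type}. Invent. Math. {\bf 166} (2006), 1--25.

\bibitem{kmm} J. Koll\'ar, Y. Miyaoka, S. Mori, \emph{Rationally connected varieties}. J. Algebraic Geom. {\bf 1} (1992), 429--448.

\bibitem{lazarsfeld} R. Lazarsfeld, \emph{Positivity in algebraic geometry I, II}. Springer, 2004.

\bibitem{lehmann} B. Lehmann, \emph{Volume-type functions for numerical cycle classes}. Duke Math. J. {\bf 165} (2016), 3147--3187.

\bibitem{dperrin} D. Perrin, \emph{Courbes passant par $m$ points g\'en\'eraux de $\p^3$}. M\'em. Soc. Math. France {\bf 28--29} (1987).

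\bibitem{takayama} S. Takayama, \emph{Pluricanonical systems on algebraic varieties of general type}. Invent. Math. {\bf 165} (2006), 551--587.

\bibitem{tsuji} H. Tsuji, \emph{Pluricanonical systems of projective varieties of general type I, II}. Osaka J. Math. {\bf 43} (2006) and {\bf 44} (2007).

\bibitem{xiao} G. Xiao, \emph{Fibered algebraic surfaces with low slope}. Math. Ann. {\bf 276} (1987), 449--466.

\end{thebibliography}

\end{document}
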